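\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title[Stability of reflected Brownian motion]{Cone exit times and stability of reflected \\ Brownian motion in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
(i) In every dimension $d\geq 4$, a reflected Brownian motion in the orthant can be positive recurrent although one of its fluid paths escapes to infinity. Hence the converse of the Dupuis--Williams theorem holds only for $d\leq 3$. (ii) For $d\geq 4$, positive recurrence can be created or destroyed by changing the covariance matrix alone. (iii) The stationary distribution can have infinite mean.
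\end{abstract}

\maketitle

\section{Introduction}

An obliquely reflected Brownian motion in the $d$-dimensional orthant is determined by a drift vector $\theta$, a covariance matrix $\Sigma$ and a reflection matrix $R$. Dupuis and Williams \cite{DW} proved that it is positive recurrent if all of its ``fluid paths,'' i.e., solutions of the same equation without noise, converge to the origin. The converse is true for $d\leq 3$; see \cite{HR,EBY,BDH}. Bramson \cite{Br} showed that it is false for $d\geq 6$. To the best of our knowledge, dimensions $4$ and $5$ have remained open. We will settle both. We fix one pair $(\theta,R)$ that has a divergent fluid path, and we prove three theorems about it, each valid for all $d\geq 4$ and all $\Sigma$.

The first theorem says that the process follows the divergent path for time $t$ with probability at least of order $t^{-p}$. Here $p=\pi/(2\xi)$, and $\xi$ is the angle of a planar wedge determined by $\Sigma$.

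The second theorem says that there is no stationary distribution when $p\leq 1$, and gives a polynomial lower bound for its tail when $p>1$. By contrast, the Dupuis--Williams condition implies the existence of exponential moments \cite{BL}.

The main result is the third theorem. It shows that hitting times have finite moments of all orders less than $p$. Consequently, the process is positive recurrent if and only if the wedge is acute. Thus, starting from dimension $4$, there is no criterion for positive recurrence in terms of $\theta$ and $R$ alone.

One step of our argument has a parallel in Burdzy's article \cite{Bu} on simultaneous boundary hitting. In the proof of Theorem 2.2 there, a boundary visit by coupled reflected processes is shown to confine the past of the driving Brownian motion to a wedge, and the tail of the exit time from that wedge decides the question. We apply a similar reduction to a late visit to one face of the orthant. We borrow an idea of Bramson's \cite{Br}: a divergent fluid path may be degenerate, so that the diffusion abandons it at the capture time of a Brownian pursuit problem. What is new here is a sparse reflection matrix that needs only two pursuers, and a pathwise analysis which yields the exact threshold for every covariance matrix.

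\section{Reflected Brownian motions and fluid paths}

\subsection{Definitions}
Let $S=[0,\infty)^d$ and $|x|=\max_i|x_i|$. Inequalities between vectors are understood componentwise. Let $B$ be a $d$-dimensional Brownian motion starting from $0$, with zero drift and a positive definite covariance matrix $\Sigma$. Given $\theta\in\R^d$, a $d\times d$ matrix $R$ and $z\in S$, consider the equation
\begin{align}\label{srbm}
Z(t)=z+\theta t+B(t)+RL(t),\qquad t\geq 0.
\end{align}
We require that $Z(t)\in S$, that $L(0)=0$, and that each $L_i$ is continuous, non-decreasing, and constant on every interval on which $Z_i>0$. All processes are adapted to a filtration for which $B$ is a Brownian motion.

The matrix $R$ is called completely-$\mathcal S$ if for each of its principal submatrices $R'$ there is $u>0$ with $R'u>0$. Taylor and Williams \cite{TW} proved that in this case \eqref{srbm} has a weak solution for every $z\in S$, that the solution is unique in law, and that $Z$ is a strong Markov process. We write $\P_z$ and $\E_z$ for probability and expectation when $Z(0)=z$.

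Let $\tau_G=\inf\{t\geq 0:Z(t)\in G\}$. As in \cite{BDH}, we say that $Z$ is \emph{positive recurrent} if $\E_z\tau_G<\infty$ for every $z\in S$ and every neighborhood $G$ of the origin in $S$.

A \emph{fluid path} is a solution of \eqref{srbm} with $B\equiv 0$. The Dupuis--Williams theorem \cite{DW} states that $Z$ is positive recurrent if $R$ is completely-$\mathcal S$ and every fluid path converges to $0$. This condition does not involve $\Sigma$.

\subsection{The example}
From now on $d\geq 4$,
\begin{align}\label{data}
\theta=(-1,\dots,-1),\qquad
R=\begin{pmatrix}
1&2&2&-4\\
1&1&0&0\\
1&0&1&0\\
2&0&0&1
\end{pmatrix}\oplus I_{d-4},
\end{align}
and $\Sigma$ is an arbitrary positive definite matrix. The matrix $R$ is completely-$\mathcal S$, because restrictions of the vector $(5,1,\dots,1)$ work for all principal submatrices. With $X_i(t)=B_i(t)-t$, equation \eqref{srbm} becomes
\begin{align}
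Z_1&=z_1+X_1+L_1+2L_2+2L_3-4L_4,\label{z1}\\
Z_j&=z_j+X_j+L_1+L_j, && j=2,3,\label{z2}\\
Z_4&=z_4+X_4+2L_1+L_4,\label{z4}\\
Z_j&=z_j+X_j+L_j, && j\geq 5.\label{z5}
\end{align}
If $B\equiv 0$ and $z=0$, these equations are solved by
\begin{align}\label{fluid}
L(t)=te_1,\qquad Z(t)=te_4,
\end{align}
where $e_i$ are the coordinate vectors. This is a fluid path escaping to infinity.

\subsection{The wedge}
Let
\begin{align*}
W=(W_2,W_3)=(B_2-B_1,\ B_3-B_1).
\end{align*}
This is a planar Brownian motion with a non-degenerate covariance matrix. The reflection term $L_1$ cancels in the difference of \eqref{z2} and \eqref{z1}, so
\begin{align}\label{diff}
Z_j-Z_1=z_j-z_1+W_j-L_j-2L_{5-j}+4L_4,\qquad j=2,3.
\end{align}
Let $\varrho\in(-1,1)$ be the correlation coefficient of $W_2(1)$ and $W_3(1)$, and set
\begin{align*}
\xi=\arccos(-\varrho)\in(0,\pi),\qquad p=\frac{\pi}{2\xi}.
\end{align*}
The covariance of $W_2(1)$ and $W_3(1)$ is $\Sigma_{11}+\Sigma_{23}-\Sigma_{12}-\Sigma_{13}$. Therefore
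\begin{align}\label{acute}
p>1\iff \xi<\pi/2\iff \Sigma_{11}+\Sigma_{23}<\Sigma_{12}+\Sigma_{13}.
\end{align}

For $x\in Q:=(0,\infty)^2$, let $\zeta^x$ be the exit time of $x+W$ from $Q$. A linear map that turns $W$ into standard Brownian motion takes $Q$ onto a wedge with angle $\xi$. For standard Brownian motion starting inside such a wedge, the probability of staying in it until time $t$ is asymptotic to a positive constant times $t^{-\pi/(2\xi)}$; see \cite{Sp,DB,BS}. Hence there is $c_0\geq 1$ such that
\begin{align}
\P(\zeta^{(1,1)}>t)&\geq c_0^{-1}t^{-p}, && t\geq 1,\label{low}\\
\P(\zeta^{x}>t)&\leq c_0\,(|x|^2/t)^{p}, && t>0,\ x\in Q.\label{up}
\end{align}
To obtain \eqref{up} for general $x$, note that $\zeta^x\leq\zeta^{(|x|,|x|)}$ and use scaling.

\subsection{Two elementary estimates}
Let
\begin{align*}
m(t)=\max_i\,\sup_{s\leq t}\,\max(0,-z_i-X_i(s)).
\end{align*}
Suppose that $j\geq 2$ and $L_j(t)>0$, and let $s$ be the last zero of $Z_j$ in $[0,t]$. Then \eqref{z2}--\eqref{z5} give $L_j(t)=L_j(s)\leq -z_j-X_j(s)\leq m(t)$. The same argument applied to \eqref{z1} gives $L_1(t)\leq m(t)+4L_4(t)\leq 5m(t)$. It follows that
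\begin{align}\label{push}
|RL(t)|\leq 11\,m(t).
\end{align}
Since $m(t)\leq t+\sup_{s\leq t}|B(s)|$, we obtain
\begin{align}\label{growth}
|Z(t)|\leq |z|+12\Big(t+\sup_{s\leq t}|B(s)|\Big).
\end{align}

The second estimate says that for every $r<\infty$ and every non-empty relatively open set $G\subset S$,
\begin{align}\label{irred}
\inf_{z\in S,\ |z|\leq r}\P_z(Z(1)\in G)>0.
\end{align}
To see this, fix $y\in G$ and $\eps>0$, and consider the event that $|X(t)-t(y-z)|\leq\eps$ for all $t\leq 1$. By the Cameron--Martin formula, its probability is bounded away from $0$ for $|z|\leq r$. The segment from $z$ to $y$ lies in $S$, so $m(1)\leq\eps$ on this event. By \eqref{push}, $|Z(1)-y|\leq 12\eps$. Now \eqref{irred} follows by taking $\eps$ small.

\section{Long excursions}

For $h>0$, let $U_h$ be the set of $z\in S$ such that
\begin{align*}
0<z_1<1,\qquad 2<z_2<3,\qquad 2<z_3<3,\qquad 2h+2<z_4<2h+3.
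\end{align*}

\begin{theorem}\label{long}
There exists $h_0>0$ such that for all $h\geq h_0$, $z\in U_h$ and $t\geq 1$,
\begin{align}\label{longeq}
\P_z\big(Z_4(s)\geq h+s/2\ \text{ for all } s\in[0,t]\big)\geq (2c_0)^{-1}t^{-p}.
\end{align}
In particular, for every bounded open set $G\subset S$ there is $z\in S$ with $\E_z\tau_G^{\,p}=\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1}.
Let
\begin{align*}
Y(t)=t/2+B_4(t)-2B_1(t),\qquad \chi=\inf\{t\geq 0:Y(t)\leq -h\},\qquad \zeta=\zeta^{(1,1)}.
\end{align*}
Let $T$ be the first time when one of $Z_2,Z_3,Z_4$ vanishes. The processes $L_2,L_3,L_4$ are zero on $[0,T]$. Since $Z_1\geq 0$ and $z\in U_h$, it follows from \eqref{diff}, \eqref{z1} and \eqref{z4} that for $s\leq T$,
\begin{align*}
Z_j(s)&\geq Z_j(s)-Z_1(s)>1+W_j(s),\qquad j=2,3,\\
Z_4(s)&\geq Z_4(s)-2Z_1(s)>2h+s/2+Y(s).
\end{align*}
The right hand sides are positive for $s<\zeta\land\chi$. Hence $T\geq\zeta\land\chi$, and $Z_4(s)\geq h+s/2$ for $s<\zeta\land\chi$. So the probability in \eqref{longeq} is at least $\P(\zeta>t,\chi>t)$.

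\medskip
\noindent
\emph{Step 2}.
We use Markov's inequality, the strong Markov property of $B$ at $\chi$, and \eqref{up} to see that
\begin{align}
\P(\zeta>t,\chi\leq t)&\leq\P(t/2<\chi<\infty)+\P(\chi\leq t/2,\zeta>t)\notag\\
&\leq (2/t)^{p}\,\E\big[\chi^p+c_0(1+|W(\chi)|)^{2p};\ \chi<\infty\big].\label{small}
\end{align}
The process $Y$ is a Brownian motion with positive drift. Therefore $\chi_*=\sup\{t\geq0:Y(t)\leq 0\}$ has an exponential tail. The random variable $W_*=\sup_{s\leq\chi_*}|W(s)|$ has all moments, because for $r>0$,
\begin{align*}
\E W_*^r\leq\sum_{k\geq 1}\P(\chi_*\geq k-1)^{1/2}\Big(\E\sup_{s\leq k}|W(s)|^{2r}\Big)^{1/2}<\infty.
\end{align*}
Neither $\chi_*$ nor $W_*$ depends on $h$. On $\{\chi<\infty\}$ we have $\chi\leq\chi_*$ and $|W(\chi)|\leq W_*$, and $\P(\chi<\infty)\to 0$ as $h\to\infty$. By dominated convergence, the expectation in \eqref{small} tends to $0$ as $h\to\infty$. Choose $h_0$ so that \eqref{small} is at most $(2c_0)^{-1}t^{-p}$ for $h\geq h_0$. Then \eqref{longeq} follows from \eqref{low} and Step 1.

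If $G$ is bounded, take $h\geq h_0$ with $G\subset\{|z|<h\}$. Then \eqref{longeq} gives $\P_z(\tau_G\geq t)\geq(2c_0)^{-1}t^{-p}$ for $z\in U_h$ and $t\geq1$, so $\E_z\tau_G^{\,p}=\infty$.
\end{proof}

\begin{theorem}\label{tail}
Suppose that $Z$ has a stationary distribution $\mu$. Then $p>1$ and there is $c>0$ such that
\begin{align*}
\mu(\{z:z_4\geq x\})\geq c\,x^{1-p},\qquad x\geq 1.
\end{align*}
\end{theorem}

\begin{proof}
Let $h=h_0$, $U=U_h$ and $a=2h+6$. Stationarity and \eqref{irred} imply that $\mu(U)>0$. Let $Z(0)$ have distribution $\mu$ and fix an integer $n\geq 1$. For $k=1,\dots,n$, define
\begin{align*}
A_k=\big\{Z((n-k)a)\in U,\ \ Z_4((n-k)a+s)\geq h+s/2\text{ for all }s\in[0,ka]\big\}.
\end{align*}
If $A_k$ occurs and $1\leq i<k$, then $Z_4((n-i)a)\geq h+a/2=2h+3$, so $Z((n-i)a)\notin U$. Thus the events $A_k$ are disjoint. On $A_k$ we have $Z_4(na)\geq ka/2$. The Markov property and Theorem \ref{long} give $\P(A_k)\geq\mu(U)(2c_0)^{-1}(ka)^{-p}$. We sum over $k$ and let $n\to\infty$ to obtain
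\begin{align*}
\mu(\{z:z_4\geq x\})\geq\frac{\mu(U)}{2c_0a^p}\sum_{k\geq 2x/a}k^{-p},\qquad x\geq 1.
\end{align*}
The left hand side is at most $1$, so $p>1$. The asserted bound follows by comparing the sum with an integral.
\end{proof}

\section{Positive recurrence}

\subsection{How the process returns}
Before the proof, we give an informal account of an excursion from the origin. While the process follows \eqref{fluid}, only $L_1$ grows, and the differences $Z_2-Z_1$ and $Z_3-Z_1$ move like $W$. Once one of them becomes substantially negative, $L_2$ or $L_3$ lifts $Z_1$ off the boundary. Then $L_1$ stops growing, and $Z_2$, $Z_3$, $Z_4$ decrease. The coordinate $Z_4$ is the last of the three to reach $0$. After that, $L_4$ brings $Z_1$ back to $0$ while the other coordinates stay small. So the length of the excursion is comparable to the exit time of $W$ from a quadrant.

\subsection{Is the fluid condition necessary in four dimensions?}
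The next theorem gives a negative answer.

\begin{theorem}\label{main}
Let $d\geq 4$, let $\theta$ and $R$ be as in \eqref{data}, and let $\Sigma$ be positive definite. For every $q\in(0,p)$ and every non-empty relatively open set $G\subset S$ there is $c<\infty$ such that
\begin{align}\label{moment}
\E_z\tau_G^{\,q}\leq c\,(1+|z|)^{2p},\qquad z\in S.
\end{align}
The process $Z$ is positive recurrent if and only if
\begin{align}\label{criterion}
\Sigma_{11}+\Sigma_{23}<\Sigma_{12}+\Sigma_{13}.
\end{align}
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{moment}, Theorem \ref{long} and \eqref{acute}. It remains to prove \eqref{moment}.

\medskip
\noindent
\emph{Step 1}.
We set up the notation for a pathwise argument, which occupies Steps 2--4. Let $Z(0)=z$, $n=|z|$ and $t_0=6n$. Define stopping times
\begin{align*}
\sigma=\inf\{t\geq t_0:Z_4(t)=0\},\qquad \rho=\inf\{t\geq\sigma:Z_1(t)=0\}.
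\end{align*}
Fix $K,T\geq 1$ and put $N=n+K$. Let $\zeta$ be the exit time from $Q$ of the process
\begin{align*}
t\mapsto(200N,200N)+W(t_0+t)-W(t_0).
\end{align*}
Consider the events
\begin{align*}
F_1&=\{|B(t)-B(s)|\leq(t-s)/20+K\text{ for all }0\leq s\leq t\leq T\},\\
F_2&=\{6000(N+\zeta)<T\}.
\end{align*}
We will show that
\begin{align}\label{claim}
F_1\cap F_2\subset\{\rho<T,\ |Z(\rho)|\leq 3K\}.
\end{align}

Assume in Steps 2--4 that $F_1\cap F_2$ occurred. Note that $t_0<T$. When an interval contained in $[0,T]$ has been specified, $\Delta f$ will denote the increment of a function $f$ over it and $\ell$ will denote its length. By the definition of $F_1$ and \eqref{growth},
\begin{align}
\Delta X_i&\leq-\ell/2+K, && 1\leq i\leq d,\label{down}\\
|Z(t)|&\leq 13(N+t), && t\leq T.\label{lin}
\end{align}
In particular, $|Z(t_0)|\leq 91N$.

\medskip
\noindent
\emph{Step 2}.
We will show that for $t\in[t_0,T]$,
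\begin{align}\label{order}
3Z_j(t)\leq 2Z_4(t)+5K\quad(j=2,3),\qquad Z_j(t)\leq K\quad(j\geq 5).
\end{align}
Let $j\in\{2,3\}$. Let $s$ be the last zero of $Z_j$ in $[0,t]$, with $s=0$ if there is none. The process $L_j$ is constant on $[s,t]$. By \eqref{z2} and \eqref{z4}, on this interval,
\begin{align*}
\Delta(3Z_j-2Z_4)=-\ell+3\Delta B_j-2\Delta B_4-\Delta L_1-2\Delta L_4\leq-\ell/2+5K.
\end{align*}
If $Z_j(s)=0$ then $3Z_j(s)-2Z_4(s)\leq 0$. Otherwise $s=0$ and $3Z_j(s)-2Z_4(s)\leq 3n\leq\ell/2$. In both cases we obtain the first inequality in \eqref{order}. The second one follows in the same way from \eqref{z5} and \eqref{down}.

\medskip
\noindent
\emph{Step 3}.
This step contains the reduction to the wedge. Let $\sigma'=\sigma\land T$. The process $L_4$ is constant on $[t_0,\sigma']$. Let $\gamma$ be the last zero of $Z_1$ in $[t_0,\sigma']$, with $\gamma=t_0$ if there is none. We claim that
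\begin{align}\label{gamma}
\gamma\leq t_0+\zeta.
\end{align}
We may assume that $\gamma>t_0$, so that $Z_1(\gamma)=0$.

Take $s\in[t_0,\gamma]$ and $j\in\{2,3\}$. Let $s'$ be the first zero of $Z_1$ in $[s,\gamma]$. Both $L_1$ and $L_4$ are constant on $[s,s']$. By \eqref{z1} and \eqref{z2}, on this interval,
\begin{align*}
\Delta(Z_1-2Z_j)=\ell+\Delta B_1-2\Delta B_j+2\Delta L_{5-j}\geq-3K.
\end{align*}
Since $Z_1(s')-2Z_j(s')\leq 0$, we have $Z_1(s)\leq 2Z_j(s)+3K$. Hence $Z_1(s)\leq 3K$ at every time $s\in[t_0,\gamma]$ when at least one of $Z_1,Z_2,Z_3$ vanishes.

Now take $t\in[t_0,\gamma]$. Let $s$ be the last time in $[t_0,t]$ when one of $Z_1,Z_2,Z_3$ vanishes, with $s=t_0$ if there is none. The processes $L_1,\dots,L_4$ are all constant on $[s,t]$. By \eqref{down},
\begin{align*}
Z_1(t)\leq Z_1(s)+K\leq\max(3K,91N)+K\leq 92N.
\end{align*}
We apply \eqref{diff} on $[t_0,t]$, where $L_4$ is constant, and obtain for $j=2,3$,
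\begin{align*}
W_j(t)-W_j(t_0)\geq\big(Z_j(t)-Z_1(t)\big)-\big(Z_j(t_0)-Z_1(t_0)\big)\geq-92N-91N>-200N.
\end{align*}
This holds for all $t\in[t_0,\gamma]$, which proves \eqref{gamma}.

Both $L_1$ and $L_4$ are constant on $[\gamma,\sigma']$. By \eqref{z4} and \eqref{down},
\begin{align*}
0\leq Z_4(\sigma')\leq Z_4(\gamma)-(\sigma'-\gamma)/2+K.
\end{align*}
Together with \eqref{lin} and \eqref{gamma}, this gives
\begin{align}\label{sigma}
\sigma'\leq\gamma+26(N+\gamma)+2K\leq 200(N+\zeta).
\end{align}
The right hand side is less than $T$ on $F_2$. Therefore $\sigma=\sigma'<T$ and $Z_4(\sigma)=0$.

\medskip
\noindent
\emph{Step 4}.
By \eqref{order}, $Z_j(\sigma)\leq 2K$ for all $j\geq 2$. Let $\rho'=\rho\land T$. The process $L_1$ is constant on $[\sigma,\rho']$. Let $j\geq 2$ and $t\in[\sigma,\rho']$. We apply \eqref{down} between the last zero of $Z_j$ in $[\sigma,t]$ (or $\sigma$, if there is none) and $t$. This yields
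\begin{align}\label{stay}
Z_j(t)\leq 3K,\qquad j\geq 2,\quad t\in[\sigma,\rho'].
\end{align}
So on the interval $[\sigma,\rho']$ we have $|\Delta L_j+\Delta X_j|=|\Delta Z_j|\leq 3K$ for $j=2,3,4$. We substitute this into \eqref{z1} and obtain
\begin{align*}
\Delta Z_1&\leq\Delta X_1-2\Delta X_2-2\Delta X_3+4\Delta X_4+24K\\
&=-\ell+\Delta B_1-2\Delta B_2-2\Delta B_3+4\Delta B_4+24K\\
&\leq-\ell+9(\ell/20+K)+24K\leq-\ell/2+33K.
\end{align*}
Since $Z_1(\rho')\geq 0$, it follows from \eqref{lin} and \eqref{sigma} that
\begin{align*}
\rho'\leq\sigma+2Z_1(\sigma)+66K\leq 27\sigma+92N\leq 6000(N+\zeta)<T.
\end{align*}
Hence $\rho=\rho'<T$ and $Z_1(\rho)=0$. This and \eqref{stay} prove \eqref{claim}.

\medskip
\noindent
\emph{Step 5}.
We now estimate the probabilities of the complements of $F_1$ and $F_2$. The constants $c_1,c_2,\dots$ will not depend on $z$, $K$ or $T$.

Suppose that for all integers $k\in[0,T]$ and all $u\geq 0$,
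\begin{align}\label{blocks}
|B(k+u)-B(k)|\leq u/20+K/4.
\end{align}
For $s\leq t\leq T$, let $k$ be the integer part of $s$. The triangle inequality gives $|B(t)-B(s)|\leq(t-s)/20+1/10+K/2$, so $F_1$ holds. For a fixed $k$, the formula for the maximum of Brownian motion with drift shows that the $i$-th coordinate violates \eqref{blocks} with probability at most $2\exp(-K/(40\Sigma_{ii}))$. Therefore $\P_z(F_1^c)\leq c_1Te^{-K/c_1}$.

The time $t_0$ is deterministic, so $\zeta$ has the same distribution as $\zeta^{(200N,200N)}$. If $T\geq 12000N$ then $F_2^c\subset\{\zeta\geq T/12000\}$, and we can apply \eqref{up}. If $T<12000N$ then $N^2/T\geq 1/12000$. In either case, $\P_z(F_2^c)\leq c_2(N^2/T)^p$. By \eqref{claim}, for all $K,T\geq 1$,
\begin{align}\label{key}
\P_z\big(\rho>T\text{ or }|Z(\rho)|>3K\big)\leq c_1Te^{-K/c_1}+c_2\big((n+K)^2/T\big)^p.
\end{align}
The stopping time $\rho$ does not depend on $K$ or $T$. This allows us to use \eqref{key} with two different choices of these parameters.

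Let $V(z)=(1+|z|)^{2p}$. First choose $\eps>0$ with $p-2\eps p>q$, and take $K=T^\eps$. Since $n+K\leq(1+n)K$,
\begin{align*}
\P_z(\rho>T)\leq c_1Te^{-T^\eps/c_1}+c_2V(z)\,T^{-(p-2\eps p)},\qquad T\geq 1.
\end{align*}
It follows that $\rho<\infty$, a.s., and
\begin{align}\label{time}
\E_z\rho^{\,q}\leq c_3V(z).
\end{align}

Next suppose that $n\geq 1$ and $K\geq\sqrt n$, and take $T=e^{K/(2c_1)}$. Then $n+K\leq 2K^2$, and \eqref{key} gives $\P_z(|Z(\rho)|>3K)\leq c_4e^{-K/c_4}$. Hence $\E_zV(Z(\rho))\leq c_5n^p$. So there is $n_0\geq 1$ such that
\begin{align}\label{contract}
\E_zV(Z(\rho))\leq V(z)/2\qquad\text{for }|z|>n_0.
\end{align}

\medskip
\noindent
\emph{Step 6}.
The rest is a standard Foster--Lyapunov iteration. Let $T_0=0$. Let $T_1=\rho$ if $|Z(0)|>n_0$, and $T_1=1$ otherwise. Define $T_{k+1}$ by applying the same rule to the process $Z(T_k+\,\cdot\,)$. Let $\nu=\inf\{k\geq 1:Z(T_k)\in G\}$.

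By \eqref{irred} and \eqref{growth}, there are $\eta\in(0,1)$ and $c_6<\infty$ such that for $|z|\leq n_0$,
\begin{align*}
\P_z(Z(1)\in G)\geq\eta,\qquad\E_zV(Z(1))\leq c_6.
\end{align*}
Let $M=2c_6/\eta$ and $V_1=V+M$. If $|z|\leq n_0$ then
\begin{align*}
\E_z[V_1(Z(T_1));\nu>1]\leq c_6+(1-\eta)M\leq(1-\eta/2)V_1(z).
\end{align*}
If $|z|>n_0$ then \eqref{contract} and the inequality $V\geq 1$ give
\begin{align*}
\E_z[V_1(Z(T_1));\nu>1]\leq V(z)/2+M\leq\frac{M+1/2}{M+1}\,V_1(z).
\end{align*}
By the strong Markov property and induction, there is $\beta<1$ such that
\begin{align*}
\E_z[V_1(Z(T_k));\nu>k]\leq\beta^kV_1(z),\qquad k\geq 0,\ z\in S.
\end{align*}
In particular, $\nu<\infty$, a.s. Another application of the strong Markov property, together with \eqref{time}, yields
\begin{align*}
\E_z[(T_{k+1}-T_k)^q;\nu>k]\leq c_7\beta^kV_1(z).
\end{align*}
Finally,
\begin{align*}
\tau_G\leq T_\nu=\sum_{k\geq 0}(T_{k+1}-T_k)\mathbf 1_{\{\nu>k\}}.
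\end{align*}
We obtain \eqref{moment} from Minkowski's inequality if $q\geq 1$, and from the subadditivity of $x\mapsto x^q$ if $q<1$.
\end{proof}

\begin{corollary}\label{cor}
Consider reflected Brownian motions in the $d$-dimensional orthant with completely-$\mathcal S$ reflection matrices and positive definite covariance matrices. Each of the following statements is true if and only if $d\leq 3$.

(i) If the process is positive recurrent then all of its fluid paths converge to the origin.

(ii) Whether the process is positive recurrent depends only on $\theta$ and $R$.
\end{corollary}

\begin{proof}
For $d\leq 3$, statement (i) is the result of \cite{HR,EBY,BDH} quoted in the introduction, and (ii) follows from (i) and the Dupuis--Williams theorem.

For $d\geq 4$, take $\theta$ and $R$ from \eqref{data}, and let
\begin{align}\label{sigmaex}
\Sigma=\begin{pmatrix}1&1&1\\1&3&0\\1&0&3\end{pmatrix}\oplus I_{d-3}.
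\end{align}
This matrix is positive definite and satisfies \eqref{criterion}. By Theorem \ref{main}, the process is positive recurrent. The fluid path \eqref{fluid} escapes to infinity, so (i) fails. The identity matrix does not satisfy \eqref{criterion}, so (ii) fails as well.
\end{proof}

\begin{remark}
(i) For the covariance matrix \eqref{sigmaex} we have $\varrho=-1/2$, $\xi=\pi/3$ and $p=3/2$. By Theorem \ref{tail}, the stationary distribution gives mass at least $c\,x^{-1/2}$ to the set $\{z_4\geq x\}$, so its mean is infinite. For $\Sigma=I$ we have $\xi=2\pi/3$ and $p=3/4$. In this case the process hits every open set, by Theorem \ref{main}, but it has no stationary distribution, by Theorem \ref{tail}.

(ii) The critical angle $\pi/2$ is also the threshold for the existence of cone points of planar Brownian motion. Both thresholds come from the exponent in \eqref{low}--\eqref{up}; compare the dimension formula $1-\pi/(2\xi)$ of \cite{Ev}, which is used in \cite{Bu}.

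(iii) Like the path in \cite{Br}, the fluid path \eqref{fluid} is degenerate: $Z_2$ and $Z_3$ stay at $0$ along it although $L_2$ and $L_3$ do not grow. We do not know whether statement (i) of Corollary \ref{cor} fails on an open set of pairs $(\theta,R)$ in dimension $4$, or whether it fails in that dimension under the additional restriction $\Sigma=I$.
\end{remark}

\end{document}
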